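\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem*{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\bb}{\mathbb}
\newcommand{\ms}{\mathscr}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\frk}{\mathfrak}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\pw}{\mathsf d}

\begin{document}

\title[Kepler problems with arbitrary magnetic charges]{Kepler Problems with Arbitrary Magnetic Charges\\ and Unitary Highest Weight Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every nontrivial unitary highest weight module of a simple Hermitian Lie group of tube type is the Hilbert space of bound states of a Kepler problem with a magnetic charge. The bundle, the gauge field, the potential and the eigenfunctions are given by uniform closed formulas. Conversely, suppose that a Kepler problem on a Riemannian cone has a simple dynamical symmetry group and one energy level of finite degeneracy. Then the group is of tube type, the representation is a highest weight module, and the problem is locally built from the ones constructed here.
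\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bound states of the hydrogen atom, taken all together, form one irreducible unitary representation of $\mr{Spin}(2,4)$. Barut and Bornzin \cite{BB} showed that this remains so for the MICZ-Kepler problems \cite{MC,Z}, where the nucleus is also a magnetic monopole. Analogous problems exist in dimension five \cite{Iwai} and in all dimensions \cite{M07}. Meng and Zhang \cite{MZ} proved that, in dimension $2n+1$ and for magnetic charge $\mu$, the bound states form the unitary highest weight module of $\mr{Spin}(2,2n+2)$ with highest weight $(-(n+|\mu|),|\mu|,\dots,|\mu|,\mu)$.

Meng later extended this theorem in two directions. First, he treated even dimensions \cite{MII} and other groups \cite{M08}, and recast the subject in terms of euclidean Jordan algebras \cite{MJ}. The modules obtained in this way have the smallest positive Gelfand-Kirillov dimension; see Ref.~\cite{Bai} for their list. Second, he realized all modules of scalar type by Kepler problems without magnetic charges \cite{MI}. For the universal cover of $\mr{SL}(2,\bb R)$ this gives a bijection between Kepler problems and nontrivial unitary highest weight modules \cite{MU,BMM}. For the other groups, most of the modules classified by Enright, Howe and Wallach \cite{EHW} and by Jakobsen \cite{Jak} belong to neither family.

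In this paper we determine exactly which representations come from Kepler problems. Let $V$ be a simple euclidean Jordan algebra of rank $\rho$, and let $\mr{Co}(V)$ be its simply connected conformal group. These groups are the simply connected simple Hermitian groups of tube type, with Lie algebras
$$\frk{so}(2,D+1),\quad \frk{sp}(2n,\bb R),\quad \frk{su}(n,n),\quad \frk{so}^*(4n),\quad \frk e_{7(-25)}.$$
A \emph{magnetic charge} for $V$ will be a pair $(\nu,\sigma)$, where $\nu$ is a real number and $(\sigma,F)$ is a finite dimensional irreducible representation of the structure algebra, subject to an explicit matrix inequality (Definition~\ref{charge}). To it we attach a hermitian vector bundle of finite rank with connection over a Riemannian cone, and a hamiltonian
\begin{equation}\label{H}
H=-\frac12\Delta_{\mc A}+\frac{U}{2r^2}-\frac1r
\end{equation}
with an explicit matrix potential $U$ (Definition~\ref{problem}). The remaining notation in the next statement is explained in section~\ref{S2}.

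\begin{Th}\label{main}
Let $(\nu,\sigma)$ be a magnetic charge for $V$, let $\ms H(\nu,\sigma)$ be the Hilbert space of bound states of the associated Kepler problem, and put $a=\frac{\nu\rho}{2}+\sigma(L_e)$.

1) The eigenvalues of $H$ are
$$E_I=-\frac1{2(I+a)^2},\qquad I=0,1,2,\dots$$
They exhaust the negative spectrum, and the eigenspaces $\ms H_I$ are finite dimensional.

2) $\mr{Co}(V)$ acts unitarily on $\ms H(\nu,\sigma)$, extending the manifest action of the derivations of $V$. This representation is the irreducible highest weight module with top $K$-type $\sigma_\nu$.

3) Each $\ms H_I$ is a $K$-module, isomorphic to $(\mc P_I\otimes F)/\mc N_I$. Under $\frk{sl}(2,\bb R)\oplus\frk{der}$,
$$\ms H(\nu,\sigma)=\hat\bigoplus_{l\ge0}\ \mc D^-_{2(l+a)}\otimes D_l,$$
where $\mc D^-_{2(l+a)}$ has highest weight $-(l+a)$, and the $\frk{der}$-modules $D_l$ are determined by $\ms H_I\cong\bigoplus_{l\le I}D_l$.

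4) The map $(\nu,\sigma)\mapsto\ms H(\nu,\sigma)$ is a bijection from the magnetic charges onto the equivalence classes of \emph{all} nontrivial unitary highest weight modules of $\mr{Co}(V)$.
\end{Th}

The problems of Ref.~\cite{MZ} are recovered in the appendix, and $\sigma=0$ gives those of Ref.~\cite{MI}. It is natural to ask whether other Kepler problems could produce further representations, for instance the highest weight modules of the groups not of tube type. We pose the question without assuming any Jordan structure or any geometric symmetry.

\begin{Def}\label{dyn}
Let $\Lambda$ be a Riemannian manifold, not necessarily complete, and let $C=\bb R_+\times\Lambda$ carry the metric $dr^2+r^2g_\Lambda$. A \emph{problem of Kepler type} on $C$ is a hamiltonian \eqref{H} on a hermitian vector bundle $\mc E$ of finite rank. Here $\mc E$, its hermitian connection, and the smooth hermitian endomorphism $U$ are pulled back from $\Lambda$. Put
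$$X=2(rH+1),\qquad Y=r.$$
A \emph{dynamical symmetry} of the problem is an irreducible unitary representation $\pi$ of a simply connected simple Lie group $G$ on $L^2(\mc E,r^{-1}\vol)$ such that
\begin{itemize}
\item[(i)] the compactly supported smooth sections are smooth vectors, and the Lie algebra $\frk g_0$ of $G$ acts on them by differential operators;
\item[(ii)] $iX$ and $iY$ are among these operators;
\item[(iii)] the self-adjoint generator $\frac12(X+Y)$ has an eigenvalue of finite multiplicity.
\end{itemize}
\end{Def}

This is the situation of Refs.~\cite{BB,MZ}: the representation space is the twisted space of bound states, and (iii) says that some energy level is finitely degenerate. The problems in Theorem~\ref{main} have such a symmetry (Remark~\ref{hasdyn}).

\begin{Th}\label{converse}
Suppose that a problem of Kepler type has a dynamical symmetry $(G,\pi)$.

1) There are a simple euclidean Jordan algebra $V$ and an isomorphism $G\cong\mr{Co}(V)$ under which $X=X_e$, $Y=Y_e$, and $\pi\cong\ms H(\nu,\sigma)$ for a unique magnetic charge $(\nu,\sigma)$.

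2) A dense open subset of $C$ is covered by open sets $O$ with the following property. Over $O$, the bundle $\mc E$ is an orthogonal sum of parallel, $U$-invariant subbundles $\mc E_i$. For each $i$ there is an $r$-preserving isometry of $O$ onto an open subset of the configuration space of the problem $(\nu,\sigma)$. It is covered by an isometric embedding of $\mc E_i$ into the bundle of that problem, which intertwines the connections and the potentials.
\end{Th}

Part 2) has to be local, since the hypothesis survives the removal of a closed null set from $\Lambda$. We do not know whether condition (iii) follows from the other conditions.

\begin{Cor}
A nontrivial irreducible unitary representation of a simply connected simple Lie group is a dynamical symmetry of a problem of Kepler type if and only if the group is Hermitian of tube type and the representation is a highest or lowest weight module. In particular, $\frk{su}(p,q)$ with $p\ne q$, $\frk{so}^*(4n+2)$ and $\frk e_{6(-14)}$ never occur.
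\end{Cor}

Lowest weight modules appear here because the automorphism $X_u\mapsto-X_u$, $Y_u\mapsto-Y_u$ exchanges them with highest weight modules.

Several ingredients are known. The cones, their metric, and the expression of $H$ through the conformal algebra are due to Meng \cite{MI,MU}. The twisting goes back to Refs.~\cite{BB,MZ}. Clerc \cite{C95} realized unitary highest weight modules as $L^2$-spaces of operator-valued measures on the closed cone; see also Hilgert and Neeb \cite{HN}. Section~\ref{S4} rederives that realization in the explicit form that we need. For $F=V^{\bb C}$, the density \eqref{h} was computed by Clerc \cite{C23}, also by means of identity \eqref{FKid}. The operators $\hat X_u$ below are the vector-valued Bessel operators, which Frahm, \'Olafsson and {\O}rsted \cite{FOO} use for the holomorphic discrete series. In the scalar case, their symmetry on the singular orbits is in Refs.~\cite{HKM,MI}. The restriction to $\frk{sl}(2,\bb R)\oplus\frk{der}$ is studied for holomorphic discrete series in Ref.~\cite{FL}. What we add is the gauge field and the potential for an arbitrary module, the solution of the resulting Kepler problem, and the converse theorem.

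Section~\ref{S2} defines the Kepler problems, and section~\ref{S3} introduces their symmetry operators. Sections~\ref{S4} and~\ref{S5} prove Theorem~\ref{main}, and section~\ref{S6} proves Theorem~\ref{converse}. None of these proofs uses the classification of unitary highest weight modules. The appendix spells out the case of $\frk{so}(2,D+1)$.

\section{Generalized Kepler problems with magnetic charges}\label{S2}

\subsection{Review of euclidean Jordan algebras}
Our reference is Ref.~\cite{FK}. Let $V$ have unit $e$, rank $\rho$, degree $\delta$ and dimension $N$. We write $L_u$ for multiplication by $u$, and set
$$\ip uv=\tfrac1\rho\tr(uv),\qquad r(x)=\ip ex,\qquad S_{uv}=[L_u,L_v]+L_{uv},\qquad \{uvz\}=S_{uv}z.$$
One has $\mr{Tr}\,L_u=N\ip eu$. We fix a Jordan frame $c_1,\dots,c_\rho$. The symbol $\{e_\alpha\}$ denotes an orthonormal basis of $V$, and repeated Greek indices are summed.

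The $S_{uv}$ span the structure algebra $\frk{str}=\frk{der}\oplus\{L_u\mid u\in V\}$. Let $\mr{Str}$ be its simply connected group, let a prime denote transposition, and put $\chi(g)=\det(ge)$. The closure of the symmetric cone $\Omega$ is the union of the $\mr{Str}$-orbits $\mc C_0,\dots,\mc C_\rho=\Omega$, where $\mc C_k$ consists of the elements of rank $k$. For $x\in\mc C_k$, the tangent space $T_x\mc C_k$ is $\mr{Im}\,L_x$, and $\ker L_x$ is a subalgebra. Let $L_x^+$ be the inverse of $L_x$ on $\mr{Im}\,L_x$, extended by zero on $\ker L_x$, and put $x^+=L_x^+e$.

The complexified conformal algebra $\frk g$ is spanned by $\frk{str}$ and by elements $X_u$, $Y_u$ which are linear in $u\in V$. For $A\in\frk{str}$ the relations are
\begin{equation}\label{TKK}
\begin{gathered}
{}[X_u,X_v]=[Y_u,Y_v]=0,\qquad [X_u,Y_v]=-2S_{vu},\\
[A,Y_v]=Y_{Av},\qquad [A,X_u]=-X_{A'u}.
\end{gathered}
\end{equation}
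The Lie algebra of $\mr{Co}(V)$ is the real span of $\frk{str}$, the $iX_u$ and the $iY_u$. Put
$$\Gamma_u=\tfrac12(X_u+Y_u),\qquad E_u^\pm=\tfrac12(Y_u-X_u)\mp L_u,$$
and abbreviate $X_e,Y_e,\Gamma_e$ to $X,Y,\Gamma$. The elements $iX$, $iY$, $L_e$ span the subalgebra $\frk{sl}(2,\bb R)$ of Theorem~\ref{main}. The subgroup $K$, which is maximal compact modulo the center, has Lie algebra $\frk{der}\oplus\{i\Gamma_u\}$.

By \eqref{TKK}, the Cayley transform $e^{-\ad Y}e^{\frac12\ad X}$ fixes $\frk{der}$ and maps
\begin{equation}\label{cayley}
L_u\mapsto\Gamma_u,\qquad Y_u\mapsto\tfrac12E^+_u,\qquad X_u\mapsto-2E^-_u.
\end{equation}
We use it to view $\frk{str}$-modules as $K$-modules. Note that $[\Gamma,E_u^\pm]=\pm E_u^\pm$. As in Ref.~\cite{MZ}, weights refer to $-\Gamma$. Thus a unitary \emph{highest} weight module is an irreducible unitary representation in which $\Gamma$ is bounded below. It is determined by its \emph{top $K$-type}, the lowest eigenspace of $\Gamma$.

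Let $\pw_j$ be the $j$-th principal minor, and put $\pw_{\bf s}=\pw_1^{s_1-s_2}\pw_2^{s_2-s_3}\cdots\pw_\rho^{s_\rho}$. Up to scalars, the $\pw_{\bf s}$ are the eigenfunctions on $\Omega$ of the triangular subgroup $B\subset\mr{Str}$, which is transitive on $\Omega$. We identify a number $\nu$ with $(\nu,\dots,\nu)$. The Laplace transform of $R$ is $\hat R(y)=\int e^{-\tr(xy)}dR(x)$. We quote four facts from Chapters VII and XI of Ref.~\cite{FK}.

\begin{itemize}
\item[(F1)] The space $\mc P=\bigoplus_I\mc P_I$ of complex polynomials on $V$, graded by degree, is the sum of pairwise inequivalent irreducible $\mr{Str}$-modules $\mc P_{\bf m}$. Here $\bf m$ runs over the partitions $m_1\ge\dots\ge m_\rho\ge0$, and $\mc P_{\bf m}$ is generated by $\pw_{\bf m}$.

\item[(F2)] For ${\bf s}\in\bb R^\rho$, the Riesz distribution $R_{\bf s}$ is tempered, is supported in $\bar\Omega$, and has Laplace transform $\pw_{\bf s}(y^{-1})$. In terms of rising factorials, let $({\bf s})_{\bf m}=\prod_j\big(s_j-(j-1)\frac\delta2\big)_{m_j}$. Then $\pw_{\bf m}R_{\bf s}=({\bf s})_{\bf m}R_{\bf s+m}$, and
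\begin{equation}\label{FKid}
\widehat{pR_\nu}(y)=(\nu)_{\bf m}\,p(y^{-1})\det(y)^{-\nu}\qquad\text{for } p\in\mc P_{\bf m}.
\end{equation}

\item[(F3)] (Gindikin) $R_{\bf s}$ is a positive measure if and only if there are $u_1,\dots,u_\rho\ge0$ with $s_j=u_j+\frac\delta2\,\#\{i<j\mid u_i>0\}$ for all $j$.

\item[(F4)] Let $\mc W=\{\frac{k\delta}2\mid1\le k<\rho\}\cup\big(\frac{(\rho-1)\delta}2,\infty\big)$. For $\nu\in\mc W$, put $k=2\nu/\delta$ on the discrete part and $k=\rho$ on the half line. Then $R_\nu$ is concentrated on $\mc C_k$, is a smooth positive measure there, and satisfies $dR_\nu(gx)=\chi(g)^\nu dR_\nu(x)$.
\end{itemize}

\subsection{Magnetic charges}
Let $(\sigma,F)$ be a finite dimensional irreducible complex representation of $\frk{str}$ in which the scalar $\sigma(L_e)$ is real. Give $F$ an inner product with $\sigma(A)^*=\sigma(A')$. We call $\sigma$ \emph{normalized} if the least eigenvalue of $\sigma(L_{c_1})$ is $0$. Since primitive idempotents are conjugate, a normalized $\sigma$ has $\sigma(L_u)\ge0$ for all $u\in\bar\Omega$. Every irreducible unitary $K$-module is of the form
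$$\sigma_\nu(A)=\sigma(A)+\tfrac\nu2\tr(Ae)$$
for a unique normalized $\sigma$ and a unique real $\nu$.

From now on $\sigma$ is normalized. Define $\Sigma:\Omega\to\mr{End}\,F$ by $\Sigma(\exp u)=\exp(2\sigma(L_u))$. The polar decomposition gives $\Sigma(ge)=\sigma(g)\sigma(g)^*$, so that
\begin{equation}\label{equiv}
\Sigma(gx)=\sigma(g)\Sigma(x)\sigma(g)^*,\qquad g\in\mr{Str}.
\end{equation}

\begin{Lem}\label{poly}
1) The span $\mc F$ of the matrix entries of $\Sigma$ is a sum of spaces $\mc P_{\bf m}$. In particular $\Sigma$ is a polynomial.

2) There is $f_0\in F$ such that $f_0^*\Sigma f_0=\pw_{\bf t}$, where $\bf t$ is a partition with $t_\rho=0$. If ${\bf t}=0$, then $\sigma=0$.
\end{Lem}
\begin{proof}
1) The eigenvalues of $\ad(2L_{c_j})$ are integers. As $\sigma$ is irreducible and normalized, those of $2\sigma(L_{c_j})$ are nonnegative integers. Hence
$$\Sigma\Big(\sum_jx_jc_j\Big)=\prod_jx_j^{2\sigma(L_{c_j})}$$
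is a polynomial in the $x_j$. By \eqref{equiv}, $\mc F$ is a finite dimensional $\mr{Str}$-module on which dilations act by scalars, so it is completely reducible. The $B$-eigenvector in an irreducible summand is some $\pw_{\bf m}$, and $m_1\ge\dots\ge m_\rho$ because its weight is dominant. Its value at $\sum x_jc_j$ is $\prod x_j^{m_j}$, so $\bf m$ is a partition and the summand is $\mc P_{\bf m}$.

2) Let $f_0$ be a common unit eigenvector of the $\sigma(g)^*$, $g\in B$. Then $f_0^*\Sigma f_0$ is a $B$-eigenvector in $\mc F$ with value $1$ at $e$, so it is $\pw_{\bf t}$ for a partition $\bf t$. The joint eigenvalue of the $2\sigma(L_{c_j})$ on $f_0$ is $\bf t$. Since this is an extreme restricted weight, all joint eigenvalues lie in the convex hull of the permutations of $\bf t$. Both assertions follow.
\end{proof}

Write $\Sigma=\sum_{\bf m}\Sigma_{\bf m}$ with $\Sigma_{\bf m}\in\mc P_{\bf m}\otimes\mr{End}\,F$. Each $\Sigma_{\bf m}$ is hermitian and satisfies \eqref{equiv}.

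\begin{Def}\label{charge}
The pair $(\nu,\sigma)$, with $\sigma$ taken up to equivalence, is a \emph{magnetic charge} if $\nu\in\mc W$, if $(\nu)_{\bf m}\neq0$ whenever $\Sigma_{\bf m}\ne0$, and if the polynomial
\begin{equation}\label{h}
\boxed{\,h=\sum_{\Sigma_{\bf m}\neq0}\frac{\Sigma_{\bf m}}{(\nu)_{\bf m}}\,}
\end{equation}
is positive semi-definite at $c_1+\dots+c_k$, where $k$ is as in (F4).
\end{Def}

Since $h$ satisfies \eqref{equiv}, it is then positive semi-definite and of constant rank on $\mc C_k$. By \eqref{FKid},
\begin{equation}\label{laplace}
\widehat{hR_\nu}(y)=\det(y)^{-\nu}\,\Sigma(y^{-1})=\exp\big(-2\sigma_\nu(L_{\log y})\big),
\end{equation}
so this rank is not zero. We let $\mc N=\bigoplus_I\mc N_I$ be the graded space of those $p\in\mc P\otimes F$ for which $hp$ vanishes on $\mc C_k$. The group $\mr{Str}$ acts on $F$-valued functions by
\begin{equation}\label{action}
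(g\psi)(x)=\sigma_\nu(g)\psi(g'x).
\end{equation}
This is the action meant in part 3) of Theorem~\ref{main}.

\subsection{The gauge potential and the hamiltonian}
Fix a magnetic charge. The configuration space is $\mc C_k$ with Meng's metric
$$ds^2=r\,\ip{dx}{L_x^+dx}.$$
This metric is homogeneous of degree two, and the gradient of $r$ is the unit vector field $x/r$. So $\mc C_k$ is a Riemannian cone with radial coordinate $r$.

The bundle $\mc E=\mc E_{\nu,\sigma}$ has fibers $F/\ker h(x)$ and hermitian metric $\phi^*h(x)\psi$. On $F$-valued functions we define
\begin{equation}\label{conn}
\boxed{\,\nabla_y=\partial_y+\mc A(y),\qquad \mc A(y)=\sigma\big(L_{L_x^+y}\big),\qquad y\in T_x\mc C_k.\,}
\end{equation}
For algebras of hermitian matrices, $ds^2/r$ is a multiple of the Bures metric, and \eqref{conn} is Uhlmann's rule of parallel transport \cite{Uhl}, taken in the representation $\sigma$.

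\begin{Lem}\label{gauge}
1) $\nabla$ induces a hermitian connection on $\mc E$.

2) If $x\in\mc C_k$ and $ux=0$, then $h(x)\sigma(L_u)=0$.
\end{Lem}
\begin{proof}
Differentiating \eqref{equiv} for $h$ gives
$$\partial_{ux}h=\sigma(L_u)h+h\sigma(L_u).$$
With $u=L_x^+y$ we get $\partial_y(\phi^*h\psi)=(\nabla_y\phi)^*h\psi+\phi^*h\nabla_y\psi$. This shows that $\ker h$ is parallel, and proves 1).

The subalgebra $\ker L_x$ is spanned by idempotents, so in 2) we may assume $\sigma(L_u)\ge0$. The displayed identity gives $\mr{Tr}\,(h(x)\sigma(L_u))=0$. Both factors are positive semi-definite, so their product vanishes.
\end{proof}

Let $w$ be the positive function on $\mc C_k$ with $w^2\vol=rR_\nu$, and let $\Delta$ be the scalar Laplace operator. Put
\begin{equation}\label{pot}
\boxed{\,U=rQ+r^2\frac{\Delta w}{w},\qquad Q(x)=\ip{e_\alpha}{L_x^+e_\beta}\,\sigma(L_{e_\alpha})\sigma(L_{e_\beta})+(\nu\rho-N)\,\sigma(L_{x^+}).\,}
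\end{equation}
Let $\mc S$ be the space of smooth functions $V\to F$ that agree with a Schwartz function near $\bar\Omega$. Its elements restrict to sections of $\mc E$.

\begin{Def}\label{problem}
The \emph{Kepler problem with magnetic charge $(\nu,\sigma)$} has state space $L^2(\mc E,\vol)$ and hamiltonian \eqref{H}. Here $\Delta_{\mc A}$ is the Laplace operator of the connection \eqref{conn}, and $U$ is given by \eqref{pot}. As a self-adjoint operator, $H$ is the one associated with the closure of the form $\langle\psi,H\psi\rangle$ on $w\mc S$. The space $\ms H(\nu,\sigma)$ is the closed span of its eigenvectors.
\end{Def}

Theorem~\ref{ops} will show that $U$ is a well-defined hermitian endomorphism of $\mc E$, and Proposition~\ref{twist} that the form is closable and bounded below.

\section{The dynamical symmetry}\label{S3}

For any real $\nu$, consider the following operators on $C^\infty(V,F)$:
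\begin{equation}\label{hat}
\left\{\begin{aligned}
\hat Y_u&=\ip ux,\\
\hat A&=\partial_{A'x}+\sigma_\nu(A),\qquad A\in\frk{str},\\
\hat X_u&=-\ip x{\{e_\alpha ue_\beta\}}\,\partial_\alpha\partial_\beta-2\sigma_\nu(S_{e_\alpha u})\,\partial_\alpha.
\end{aligned}\right.
\end{equation}
When $(\nu,\sigma)$ is a magnetic charge, we put $(\phi,\psi)=\int\phi^*h\psi\,dR_\nu$.

\begin{Th}\label{ops}
1) The operators \eqref{hat} define a representation of $\frk g$.

2) Let $(\nu,\sigma)$ be a magnetic charge. With respect to $(\ ,\ )$ on $\mc S$, the operators $\hat X_u$, $\hat Y_u$ are hermitian and the $\hat A$ are skew-hermitian. All of them induce differential operators on $\mc E$.

3) In the same situation, $U$ induces a hermitian endomorphism of $\mc E$, and on smooth sections
$$H=w\;\frac1r\Big(\frac12\hat X-1\Big)\;w^{-1}.$$
\end{Th}

In the proof, $\xi_\alpha$ denotes the vector field $\partial_{e_\alpha x}$, and $s_\alpha=\sigma_\nu(L_{e_\alpha})$. Thus
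\begin{equation}\label{X}
-\hat X=(\xi_\alpha+2s_\alpha)\partial_\alpha=(\hat L_{e_\alpha}+s_\alpha)\partial_\alpha.
\end{equation}

\subsection{Proof of part 1)}
Let the $X_u$ act by zero on $(\sigma_\nu,F)$, and induce to $\frk g$. The induced module is $\mc P\otimes F$, with $Y_v$ acting as multiplication by $\ip vx$. For $f\in F$, the relations \eqref{TKK} give
\begin{align*}
A\,Y_v^jf&=jY_v^{j-1}Y_{Av}f+Y_v^j\sigma_\nu(A)f,\\
X_uY_v^jf&=-j(j-1)Y_v^{j-2}Y_{\{vuv\}}f-2jY_v^{j-1}\sigma_\nu(S_{vu})f.
\end{align*}
The vectors $Y_v^jf$ span $\mc P\otimes F$, so $\frk g$ acts there by \eqref{hat}. An identity between differential operators that holds on polynomials holds on all smooth functions.

\subsection{Proof of part 2)}
The claim for $\hat Y_u$ is clear. By (F4) and the equivariance of $h$, the action \eqref{action} preserves $(\ ,\ )$. Hence its generators $\hat A$ are skew-hermitian. By \eqref{X},
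$$(\phi,\hat X\psi)=(\xi_\alpha\phi,\partial_\alpha\psi)+\int\phi^*[s_\alpha,h]\,\partial_\alpha\psi\,dR_\nu.$$
The first term is a hermitian form, since $\xi_\alpha=\ip x{e_\alpha e_\beta}\partial_\beta$. The matrices $[s_\alpha,h]$ are skew-hermitian. Therefore
$$(\phi,\hat X\psi)-(\hat X\phi,\psi)=\int\Big(\phi^*[s_\alpha,h]\,\partial_\alpha\psi+(\partial_\alpha\phi)^*[s_\alpha,h]\,\psi\Big)dR_\nu.$$
This vanishes if the tempered distribution $\partial_\alpha\big([s_\alpha,h]R_\nu\big)$ on $V$ is zero. By \eqref{laplace}, its Laplace transform is
$$\rho\,\big[\sigma_\nu(L_y),\ \exp(-2\sigma_\nu(L_{\log y}))\big],$$
which is zero because $L_y$ commutes with $L_{\log y}$. So $\hat X$ is hermitian, and then so is $\hat X_u=[\hat X,\hat L_u]$.

Let $P$ be one of the operators \eqref{hat}, and suppose that $h\psi=0$ on $\mc C_k$ near a point $x$. For $\phi$ supported near $x$ we have $(\phi,P\psi)=\pm(P\phi,\psi)=0$. Hence $hP\psi=0$ on $\mc C_k$ near $x$. Every local section of $\mc E$ comes from an $F$-valued function on an open subset of $V$, so $P$ induces a differential operator on $\mc E$.

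\subsection{Proof of part 3)}
Here gradients refer to the metric $ds^2/r$, and divergences to the measure $R_\nu$. Let $\mc L$ be the corresponding Laplace operator of $\nabla$. It is formally hermitian on $\mc E$. The gradient of $\ip ux$ is the vector field $ux$, and $\dv(ux)=\nu\tr u$ by (F4). So the scalar Laplace operator is
$$\mc L_0\psi=\dv\big((\partial_\alpha\psi)\,\xi_\alpha\big)=\xi_\alpha\partial_\alpha\psi+\nu\tr(e_\alpha)\,\partial_\alpha\psi.$$

Let $\Pi=L_xL_x^+$ be the orthogonal projection onto $T_x\mc C_k$. We have $\mc A=\sigma(L_{e_\alpha})\theta_\alpha$, where the one-form $\theta_\alpha=\ip{e_\alpha}{L_x^+dx}$ is dual to the vector field $\Pi e_\alpha$. Expanding $\mc L$ gives
\begin{equation}\label{expand}
\mc L=\mc L_0+2\sigma(L_{e_\alpha})\partial_{\Pi e_\alpha}+\dv(\Pi e_\alpha)\,\sigma(L_{e_\alpha})+\ip{e_\alpha}{L_x^+e_\beta}\,\sigma(L_{e_\alpha})\sigma(L_{e_\beta}).
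\end{equation}
Fix $x$, and take for $\{e_\alpha\}$ an eigenbasis of $L_x$. We claim that, at this point,
\begin{equation}\label{div}
\dv(\Pi u)=(\nu\rho-N)\ip{x^+}u\qquad\text{for constant }u\in T_x\mc C_k.
\end{equation}
Put $z=L_x^+u$, viewed as a function on $\mc C_k$, so that $\Pi u=xz=\ip z{e_\alpha}\xi_\alpha$. Write $\sum'$ for the sum over the tangent $e_\alpha$. Then
$$\dv(\Pi u)=\nu\tr z+\ip{\xi_\alpha z}{e_\alpha}=\nu\tr z+{\sum}'\ip{x\,\partial_\alpha z}{e_\alpha}.$$
Differentiating $xz=\Pi u$ along a tangent $e_\alpha$ gives $e_\alpha z+x\,\partial_\alpha z=(\partial_\alpha\Pi)u$. The right side lies in $\ker L_x$, because $\Pi(\partial_\alpha\Pi)\Pi=0$. So the last sum equals $-\sum'\ip z{e_\alpha^2}$. For $e_\alpha\in\ker L_x$ we have $e_\alpha^2\in\ker L_x$, which is orthogonal to $z$. The sum is therefore $-\mr{Tr}\,L_z=-N\ip ez$. Since $\ip ez=\ip{x^+}u$, this proves \eqref{div}.

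By part 2) of Lemma~\ref{gauge}, $\sigma(L_{e_\alpha})$ takes values in $\ker h(x)$ whenever $e_\alpha\in\ker L_x$. Comparing \eqref{X} with \eqref{expand} and \eqref{div}, we obtain
$$\hat X\psi\equiv-\mc L\psi+Q\psi\pmod{\ker h}.$$
Both $\hat X$ and $\mc L$ induce formally hermitian operators on $\mc E$. Hence $Q$ induces a hermitian endomorphism.

Finally, with lengths measured by $ds^2$, the Dirichlet form of $\mc L$ is $\int|\nabla\psi|^2w^2\vol$. Thus $w\,r^{-1}\mc L\,w^{-1}=\Delta_{\mc A}-\Delta w/w$, and part 3) follows. \qed

\section{Representation theoretical aspects --- the twisted space}\label{S4}

For any real $\nu$, let $M=e^{-r}\mc P\otimes F\subset\mc S$. Since $\hat X$ lowers the degree of a polynomial by one, there is a linear bijection
$$\Theta=e^{-r}e^{\hat X/2}:\ \mc P\otimes F\to M.$$
Conjugation by $\Theta$ implements the Cayley transform \eqref{cayley}. By the proof of part 1) of Theorem~\ref{ops}, $M$ is therefore the generalized Verma module with top $K$-type $e^{-r}F\cong\sigma_\nu$. The eigenspace of $\hat\Gamma$ in $M$ with eigenvalue $I+a$ is $\Theta(\mc P_I\otimes F)$.

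\subsection{From magnetic charges to modules}
For a magnetic charge, put $\tilde{\ms H}=L^2(\mc E,R_\nu)$. Note that $a>0$.

\begin{Prop}\label{L2}
1) $\tilde{\ms H}$ carries the unitary highest weight representation of $\mr{Co}(V)$ with top $K$-type $\sigma_\nu$. The elements of $\mc S$ give smooth vectors, on which $\frk g$ acts by \eqref{hat}.

2) $\tilde{\ms H}$ is the Hilbert sum of the eigenspaces $\tilde{\ms H}_I$ of $\hat\Gamma$ with eigenvalues $I+a$, $I\ge0$. The map $\Theta$ induces a $K$-isomorphism $(\mc P_I\otimes F)/\mc N_I\to\tilde{\ms H}_I$, and these spaces are nonzero.
\end{Prop}
\begin{proof}
1) Let $\tilde{\mc H}$ be the image of $M$ in $\tilde{\ms H}$. By Theorem~\ref{ops}, it is a quotient of $M$ with an invariant positive definite form. It is nonzero by \eqref{laplace}, so it is the irreducible quotient.

Suppose that $\psi\in\tilde{\ms H}$ is orthogonal to $\tilde{\mc H}$. By the Cauchy-Schwarz inequality, the $F$-valued measure $e^{-r}h\psi R_\nu$ has a finite exponential moment. All its moments vanish, so it is zero, and $\psi=0$. Thus $\tilde{\mc H}$ is dense.

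By the theorems of Harish-Chandra and Nelson \cite{Nel}, $\tilde{\mc H}$ integrates to an irreducible unitary representation on its completion $\tilde{\ms H}$, and consists of analytic vectors. In particular, each hermitian generator is essentially self-adjoint on $\tilde{\mc H}$. By part 2) of Theorem~\ref{ops}, $\mc S$ lies in the domain of its adjoint, which acts there by \eqref{hat}. As $\mc S$ is invariant under \eqref{hat}, it consists of smooth vectors.

2) The operator $\hat X$ preserves $\mc N$, because it acts on $\mc E$. So $\Theta p$ vanishes in $\tilde{\ms H}$ exactly when $p\in\mc N$. Finally, $r^If\notin\mc N$ for $0\ne f\in F$, by \eqref{laplace}.
\end{proof}

\begin{rmk}\label{hasdyn}
By Lemma~\ref{gauge}, $\nabla_{r\partial_r}=r\partial_r+\sigma(L_e)$ on $\mc E$. Moreover $\mc A$ and $U$ are invariant under dilations. So $\mc E$, $\nabla$ and $U$ are pulled back from $\{r=1\}$. Multiplication by $w$ identifies $\tilde{\ms H}$ with $L^2(\mc E,r^{-1}\vol)$ and $\hat X$ with $2(rH+1)$. Hence Proposition~\ref{L2} provides a dynamical symmetry in the sense of Definition~\ref{dyn}.
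\end{rmk}

\subsection{From modules to magnetic charges}

\begin{Prop}\label{onto}
If $\sigma_\nu$ is the top $K$-type of a nontrivial unitary highest weight module, then $(\nu,\sigma)$ is a magnetic charge.
\end{Prop}
\begin{proof}
The $K$-finite vectors of the module form a quotient of $M$. We identify the top $K$-type isometrically with $F$.

\underline{Step 1}. We first construct Clerc's measure. Conjugating the inequality $\Gamma\ge a$ by $\exp(\bb RL_e)$ gives $tX+t^{-1}Y\ge2a$ for all $t>0$. Hence $Y\ge0$. Conjugating by $\mr{Str}$ then gives $Y_u\ge0$ for $u\in\Omega$. So the joint spectral measure of the $Y_u$ lives on $\bar\Omega$. Let $\omega$ be its compression to $F$. This is a positive $\mr{End}\,F$-valued measure of total mass $1$. It has a finite exponential moment, because $K$-finite vectors are analytic.

Apply the skew-hermitian property of $L_u$ to the vectors $e^{-r}f$ and $pe^{-r}f'$, where $p\in\mc P$ and $f,f'\in F$. With $s=\sigma_\nu(L_u)$, it reads
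$$\int\big(2\ip uxp-\partial_{ux}p\big)\,d\omega=s\Big(\int p\,d\omega\Big)+\Big(\int p\,d\omega\Big)s.$$
By power series expansion, this also holds for $p=e^{-2\ip{y-e}x}$ with $y$ near $e$. Let $\Psi(y)$ be the integral of this function. Then $-\partial_{uy}\Psi=s\Psi+\Psi s$ and $\Psi(e)=1$. Integrating along $y=\exp(tu)$ gives
$$\Psi(y)=\det(y)^{-\nu}\Sigma(y^{-1}).$$
The right side is homogeneous. So a positive multiple $\mc R$ of $e^{2r}\omega$ has Laplace transform $\det(y)^{-\nu}\Sigma(y^{-1})$ on a nonempty open subset of $\Omega$. We shall use that a Laplace transform on such a set determines the distribution.

\underline{Step 2}. We show that $\nu\in\mc W$. By Lemma~\ref{poly}, $R_{{\bf t}+\nu}=f_0^*\mc Rf_0$ is a positive measure. Let $u_j$ be as in (F3). The sequence $t_j+\nu$ is non-increasing, so $u_j=0$ implies $u_{j+1}=0$. Let $k$ be the number of positive $u_j$, and recall that $t_\rho=0$. If $k=\rho$, then $\nu>(\rho-1)\delta/2$. If $k<\rho$, then $\nu=k\delta/2$ and $t_{k+1}=0$. The case $k=0$ gives $\sigma_\nu=0$, which is the trivial module. So $\nu\in\mc W$, and $(\nu)_{\bf t}>0$.

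\underline{Step 3}. We show that $h$ is defined. If $k=\rho$, every $(\nu)_{\bf m}$ is positive, so let $k<\rho$. For $f=\sigma(g)^*f_0$, Eqs.~\eqref{FKid} and \eqref{equiv} give
$$f^*\mc Rf=(\nu)_{\bf t}^{-1}\,(\pw_{\bf t}\circ g)\,R_\nu.$$
These vectors $f$ span $F$, and $\mc R$ is positive. Hence $\mc R$ is concentrated on $\mc C_k$, where $\pw_{k+1}$ vanishes.

Suppose that $\Sigma_{\bf m}\ne0$. Then $\pw_{\bf m}\in\mc F$ by Lemma~\ref{poly}, so $R_{{\bf m}+\nu}$ is a linear combination of entries of $\mc R$. Therefore $\pw_{k+1}R_{{\bf m}+\nu}=0$. By (F2), this means
$$\prod_{j=1}^{k+1}\Big(m_j+(k+1-j)\frac\delta2\Big)=0.$$
Thus $m_{k+1}=0$, and so $(\nu)_{\bf m}>0$.

Now \eqref{laplace} shows that $\mc R=hR_\nu$. Since $\mc R$ is positive, $h\ge0$ on $\mc C_k$.
\end{proof}

\section{Representation theoretical aspects --- the bound states}\label{S5}

\subsection{Twisting}
Division by $w$ identifies the state space with $L^2(\mc E,rR_\nu)$, whose norm is given by $\|\psi\|^2=(\psi,\hat Y\psi)$. By Theorem~\ref{ops}, the form in Definition~\ref{problem} becomes
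$$q(\phi,\psi)=\tfrac12(\phi,\hat X\psi)-(\phi,\psi),\qquad\phi,\psi\in\mc S.$$
The dilations $(\vartheta_t\psi)(x)=t^a\psi(tx)$ are unitary on $\tilde{\ms H}$. They satisfy $\vartheta_t^{-1}\hat X\vartheta_t=t\hat X$ and $\vartheta_t^{-1}\hat Y\vartheta_t=t^{-1}\hat Y$. Let $\ms Q\subset\tilde{\ms H}$ be the form domain of $\hat\Gamma$. The space $\mc S$ is dense in $\ms Q$, because it contains an eigenbasis of $\hat\Gamma$.

\begin{Prop}\label{twist}
1) The form $q$ is bounded below and closable in $L^2(\mc E,rR_\nu)$, and its closure has domain $\ms Q$.

2) For $t>0$, $\vartheta_t$ maps $\ker\big(H+\frac1{2t^2}\big)$ onto $\ker(\hat\Gamma-t)$. The negative spectrum of $H$ is discrete.

3) If $H\psi=E\psi$, then $(\psi,\psi)=-2E\|\psi\|^2$.
\end{Prop}
\begin{proof}
1) Dilating $\hat\Gamma\ge a$ gives $t\hat X+t^{-1}\hat Y\ge2a$ on $\mc S$. Letting $t\to\infty$ shows $\hat X\ge0$. So the forms of $\hat X$ and $\hat Y$ extend continuously to $\ms Q$, and each $\vartheta_t$ preserves $\ms Q$. Taking $t=a/2$ gives
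$$(\psi,\psi)\le\tfrac14(\psi,\hat X\psi)+a^{-2}\|\psi\|^2.$$
Hence $q(\psi,\psi)+(1+a^{-2})\|\psi\|^2$ is equivalent to the square of the norm of $\ms Q$. The elements of $\ms Q$ are sections defined almost everywhere, so $\ms Q$ injects into $L^2(\mc E,rR_\nu)$. This proves 1).

2) For $\phi,\psi\in\ms Q$ we have
$$q(\phi,\psi)+\frac1{2t^2}(\phi,\hat Y\psi)=\frac1t\big(\vartheta_t\phi,(\hat\Gamma-t)\vartheta_t\psi\big).$$
Comparing null spaces gives the first claim. Comparing maximal negative subspaces shows that the spectral subspace of $H$ below $-\frac1{2t^2}$ has the same dimension as that of $\hat\Gamma$ below $t$. This dimension is finite.

3) Put $\psi_t=\vartheta_t\psi$. In the sense of forms on $\ms Q$,
$$\tfrac12\hat X\psi=\psi+E\hat Y\psi,\qquad\tfrac12\hat X\psi_t=t\psi_t+Et^2\hat Y\psi_t.$$
Pair the first equation with $\psi_t$ and the second with $\psi$, and subtract:
$$(t-1)(\psi_t,\psi)+E(t^2-1)(\psi_t,\hat Y\psi)=0.$$
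Divide by $t-1$ and let $t\to1$. The dilations are strongly continuous in both $L^2$-norms, so 3) follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By part 3) of Proposition~\ref{twist}, all eigenvalues of $H$ are negative. Part 2) of that proposition and Proposition~\ref{L2} now give part 1) of the theorem. They also show that the eigenfunctions with energy $E_I$ are the sections
$$w(x)\,(\Theta p)\Big(\frac x{I+a}\Big),\qquad p\in\mc P_I\otimes F.$$

Define the twisting map on $\ms H_I$ by
$$\tau\psi=(I+a)\,\vartheta_{I+a}(w^{-1}\psi).$$
By part 3) of Proposition~\ref{twist}, it is an isometry onto $\tilde{\ms H}_I$. The eigenspaces on each side are mutually orthogonal, so $\tau$ extends to a unitary map $\ms H(\nu,\sigma)\to\tilde{\ms H}$. It commutes with the action \eqref{action} of $\frk{der}$. Transporting the representation of Proposition~\ref{L2} by $\tau$ proves part 2) and the first claim of part 3).

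Under $\frk{sl}(2,\bb R)$, the module $\tilde{\mc H}$ is unitary, and $\hat\Gamma$ is positive with finite dimensional eigenspaces. So $\tilde{\mc H}$ is the direct sum of the infinite dimensional irreducible modules generated by the spaces $D_l=\ker E_e^-\cap\tilde{\ms H}_l$. As $\frk{der}$ commutes with $\frk{sl}(2,\bb R)$, the rest of part 3) follows.

The map in part 4) is injective, because the top $K$-type $\sigma_\nu$ determines $(\nu,\sigma)$. It is surjective by Proposition~\ref{onto}. \qed

\section{The converse}\label{S6}

Let $(G,\pi)$ be a dynamical symmetry as in Definition~\ref{dyn}. Since $\frk g_0$ is simple, its action on compactly supported sections is faithful, and we identify its elements with differential operators. With $T=r\nabla_{\partial_r}+\frac12(\dim C-1)$ we have
$$[X,Y]=-2T,\qquad[T,Y]=Y,\qquad[T,X]=-X.$$
So $iX$, $iY$, $T$ span a copy of $\frk{sl}(2,\bb R)$ in $\frk g_0$. Put $\Gamma=\frac12(X+Y)$. For $j\in\frac12\bb Z$, let $\frk g_0(j)$ be the eigenspace of $\ad T$ with eigenvalue $j$. Inequalities between elements of $i\frk g_0$ refer to their forms on the smooth vectors.

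\subsection{The grading has three steps}

\begin{Lem}\label{dom}
We have $\Gamma\ge0$, and for each $Z\in i\frk g_0$ there is a constant $b$ with $\pm Z\le b(X+Y)$.
\end{Lem}
\begin{proof}
The set $\frk c=\{Z\in i\frk g_0\mid Z\ge0\}$ is a closed convex $\mr{Ad}\,G$-invariant cone. It contains no line, by faithfulness. Multiplication by $r$ is essentially self-adjoint on compactly supported sections, so $Y\in\frk c$. Since $\mr{Ad}\exp(i\pi\Gamma)$ maps $Y$ to $X$, also $X\in\frk c$ and $\Gamma\in\frk c$. We must show that $\Gamma$ is an interior point of $\frk c$.

We begin with the usual averaging argument for invariant cones \cite{Vin}. The element $i\Gamma$ is elliptic, so it lies in a maximal compactly embedded subalgebra $\frk k_0$. Let $K$ be the corresponding subgroup. The average $Z_0$ of $\Gamma$ over the compact group $\mr{Ad}\,K$ lies in $\frk c$, and it is nonzero because $\frk c$ contains no line. Hence $\frk g_0$ is Hermitian, and $Z_0$ spans the $K$-fixed vectors in $i\frk g_0$. By simplicity $\frk c$ spans $i\frk g_0$, so it has an interior point. Averaging this point shows that $Z_0$ is interior.

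Write $\frk g=\frk p^-\oplus\frk k\oplus\frk p^+$, with $\ad Z_0$ positive on $\frk p^+$. Since $Z_0\ge0$, the irreducible module of $K$-finite vectors is generated under $\frk p^+$ by a finite dimensional $K$-type $F_0$, and $\frk p^-$ acts on it locally nilpotently. Choose a Cartan subalgebra of $\frk k$ containing $\Gamma$.

We claim that $\beta(\Gamma)>0$ for every root $\beta$ of $\frk p^+$. By (iii), some $K$-finite weight vector $v\ne0$ lies in a finite dimensional eigenspace of $\Gamma$. Suppose that $\beta(\Gamma)\le0$. Then $E_\beta^mv=0$ for large $m$. Indeed, if $\beta(\Gamma)<0$, this follows from $\Gamma\ge0$. If $\beta(\Gamma)=0$, the vectors $E_\beta^mv$ have distinct weights and lie in a finite dimensional space. The vectors killed by a power of $E_\beta$ form a submodule, so $E_\beta$ is locally nilpotent, as is $E_{-\beta}$. Thus the noncompact subalgebra $\frk{su}(1,1)$ attached to $\beta$ acts locally finitely and unitarily, hence trivially. This contradicts faithfulness.

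Since $\Gamma\ge r/2$, all weights of $F_0$ are positive on $\Gamma$. So for small $\epsilon>0$, the element $\Gamma-\epsilon Z_0$ is positive on the weights of $F_0$ and on the roots of $\frk p^+$. It therefore lies in $\frk c$. Hence $\Gamma=\epsilon Z_0+(\Gamma-\epsilon Z_0)$ is interior.
\end{proof}

\begin{Prop}\label{three}
$\frk g_0=\frk g_0(-1)\oplus\frk g_0(0)\oplus\frk g_0(1)$, and $\frk g_0(1)$ consists of commuting bundle endomorphisms.
\end{Prop}
\begin{proof}
Let $Z\in i\frk g_0(j)$ with $j>0$. Conjugating Lemma~\ref{dom} by $\exp(\bb RT)$ gives
$$\pm t^jZ\le b\,(t^{-1}X+tY)\qquad\text{for all }t>0.$$
If $j>1$, letting $t\to\infty$ shows that $Z=0$.

If $j$ is $\frac12$ or $1$, apply the inequality to $\psi_t=e^{it\varphi}\psi$, where $\varphi$ is a real smooth function and $\psi$ is a compactly supported smooth section. Since $(\psi_t,X\psi_t)=O(t^2)$, we get
$$(\psi_t,Z\psi_t)=O(t^{1-j})=o(t).$$
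If $Z$ had order $m\ge1$ on some open set, then for suitable $\varphi$ and $\psi$ the left side would be a polynomial of degree $m$ in $t$. So $Z$ has order zero.

The nilpotent Lie algebra $\frk g_0(\frac12)\oplus\frk g_0(1)$ thus acts on each fiber by skew-hermitian matrices. A nilpotent Lie algebra of such matrices is abelian. In particular $[\frk g_0(\frac12),\frk g_0(\frac12)]=0$. On the other hand, $\ad(iX)$ maps $\frk g_0(\frac12)$ bijectively onto $\frk g_0(-\frac12)$. So, if $\kappa$ is the Killing form, the form
$$\kappa(iX,[P,P'])=\kappa([iX,P],P')$$
is nondegenerate on $\frk g_0(\frac12)$. Hence $\frk g_0(\pm\frac12)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}
We use the theorem of Tits \cite{Tits}, in the form that is standard in the Tits-Kantor-Koecher theory: if an $\frk{sl}(2)$-triple gives a simple Lie algebra a three-step grading, then the top component is a simple unital Jordan algebra, and the Lie algebra is its conformal algebra. Here this means that $V=i\frk g_0(1)$, with the product
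$$uv=-\tfrac12[[X,u],v]$$
and the unit $e=Y$, is a simple Jordan algebra. Moreover $\frk g$ is given by \eqref{TKK}, with $Y_u=u$ and $X_e=X$.

\underline{Part 1)}. The elements of $V$ are commuting hermitian endomorphisms of $\mc E$. The number of their joint eigenspaces is lower semicontinuous and bounded, so it is locally constant on a dense open set. On a small open subset $O$ of that set we can write
$$u=\sum_i\Phi_i(u)P_i,$$
where the $P_i$ are smooth orthogonal projections onto subbundles $\mc E_i$, and the smooth maps $\Phi_i:O\to V^*$ are pointwise distinct.

The operator $[[X,u],v]$ lies in $V$, so it has order zero. The vanishing of its first order part says that $[\nabla u,v]=0$ for all $u,v\in V$. Thus $\nabla u$ commutes with the $P_i$. For $i\ne j$ we get
$$0=P_j(\nabla u)P_i=\big(\Phi_i(u)-\Phi_j(u)\big)P_j\nabla P_i.$$
So each $\mc E_i$ is parallel. It follows that
$$uv=\sum_ir\,\big\langle d\Phi_i(u),d\Phi_i(v)\big\rangle P_i-\frac1{2r}[[U,u],v].$$
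The last term has no diagonal blocks, while the other terms are block diagonal. So it vanishes. Therefore $U$ preserves each $\mc E_i$, and
\begin{equation}\label{carre}
\Phi_i(uv)=r\,\big\langle d\Phi_i(u),d\Phi_i(v)\big\rangle.
\end{equation}

If $u^2+v^2=0$ in $V$, then \eqref{carre} gives $d\Phi_i(u)=d\Phi_i(v)=0$. But $[T,u]=u$ means that $r\partial_r\Phi_i(u)=\Phi_i(u)$. So $u$ and $v$ vanish on a dense set, hence everywhere. Thus $V$ is formally real, that is, euclidean, and $G\cong\mr{Co}(V)$. Since $\Gamma\ge0$, the representation $\pi$ is a nontrivial unitary highest weight module. Part 4) of Theorem~\ref{main} completes the proof of part 1).

\underline{Part 2)}. Identify $V^*$ with $V$. By Remark~\ref{hasdyn}, there is a unitary intertwiner
$$J:L^2(\mc E,r^{-1}\vol)\to L^2(\mc E_{\nu,\sigma},r^{-1}\vol).$$
It intertwines the joint spectral measures of the $Y_u$. On the right, this measure is concentrated on $\mc C_k$ and has finite multiplicity. On the sections of $\mc E_i$ over $O$, a Borel function $f$ of the $Y_u$ acts as multiplication by $f\circ\Phi_i$. So $\Phi_i$ takes values in $\mc C_k$ almost everywhere, and in its closure everywhere. As $\mc C_k$ is open in its closure, we may pass to a dense open subset of $O$ and assume that $\Phi_i(O)\subset\mc C_k$.

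We have $r\circ\Phi_i=\Phi_i(e)=r$. On $\mc C_k$, the inner product of $d\ip ux$ and $d\ip vx$ is $\ip{uv}x/r$. So \eqref{carre} says that $\Phi_i$ is a Riemannian submersion. Fibers of positive dimension would give the spectral measure infinite multiplicity. Hence $\Phi_i$ is a local isometry, and we shrink $O$ to make it injective.

The restriction of $J$ to the sections of $\mc E_i$ over $O$ is now an isometry that commutes with multiplication by bounded functions. It is therefore given by a measurable field of isometric embeddings $\iota:\mc E_i\to\Phi_i^*\mc E_{\nu,\sigma}$. The map $J$ sends compactly supported smooth sections to smooth vectors. These lie in the domain of every power of the elliptic operator $X$, so they are smooth sections. Hence $\iota$ is smooth.

Finally, $\iota$ intertwines the two operators $X$. For a function $f$ we have
$$[X,f]=-2r\nabla_{\mr{grad}f}-r\Delta f.$$
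So $\iota$ intertwines the connections, and then also the potentials. \qed

\appendix
\section{Explicit description for $\frk{so}(2,D+1)$}

Let $V=\bb R\oplus\bb R^D$ with $D\ge2$, so that $\rho=2$, $\delta=D-1$ and $N=D+1$. Write $x=(r,\vec x)$, and let $e_1,\dots,e_D$ be the standard basis of $\bb R^D$. Here $\frk{str}=\bb R\oplus\frk{so}(1,D)$, and the $L_{e_i}$ are the boosts. A normalized $\sigma$ is given by a highest weight $\lambda$ of $\frk{so}(D+1)$, and $\sigma(L_e)=\lambda_1$. The operator $L_x$ has eigenvalues $r\pm|\vec x|$ on the idempotents $c_\pm=\frac12(1,\pm\vec x/|\vec x|)$, and eigenvalue $r$ on their orthogonal complement. With $b=\sigma(L_{\vec x})/|\vec x|$ we have $\sigma(L_{c_\pm})=\frac12(\lambda_1\pm b)$.

\underline{Case $k=1$}. The map $x\mapsto\vec x$ is an isometry of $\mc C_1$ onto the punctured Euclidean space $\bb R^D_*$. The function $w$ is invariant under rotations and dilations, hence constant.

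Take $D=2n+1$, $\nu=n$ and $\lambda=(|\mu|,\dots,|\mu|,\mu)$. The corresponding module is unitary \cite{EHW,MZ}, so this is a magnetic charge. By Lemma~\ref{gauge}, the fiber $\mc E_x$ is a nonzero quotient of the top eigenspace of $b$. That eigenspace is the irreducible $\mr{Spin}(2n)$-module ${\bf s}^{2\mu}$ of Ref.~\cite{MZ}, for a suitable orientation, so it is the whole fiber. A homogeneous bundle over $\mr S^{2n}$ with irreducible fiber has only one invariant connection. Hence $\mc E$ is the monopole bundle of Ref.~\cite{MZ}.

The module $F$ remains irreducible under $\frk{so}(2n+1)$. The sum $\sum_i\sigma(L_{e_i})^2$ is the difference of the Casimir operators of $\frk{so}(2n+2)$ and $\frk{so}(2n+1)$, which is $\mu^2+n|\mu|$. Since $b=|\mu|$ on the fiber and $x^+=c_+/2r$, Eq.~\eqref{pot} gives
$$U=\mu^2+n|\mu|-|\mu|=\mu^2+(n-1)|\mu|.$$
This is the generalized MICZ-Kepler problem of Meng and Zhang.

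\underline{Case $k=2$}. Put $z=\sqrt{r^2-|\vec x|^2}$. The map $x\mapsto(\vec x,z)$ is an isometry of $\mc C_2$ onto the Euclidean half-space $z>0$ in $\bb R^{D+1}$, and $r$ becomes the distance to the origin. The function $w$ is a constant multiple of $z^{\nu-D/2}$. Substituting into \eqref{pot} and completing the square, we find
$$U=\sum_{i=1}^D\sigma(L_{e_i})^2+\frac1{z^2}\left[\Big(\big(a-\tfrac{D+1}2\big)r-\sigma(L_{\vec x})\Big)^2-\frac{r^2}4\right],\qquad a=\nu+\lambda_1.$$

Thus every nontrivial unitary highest weight module of $\frk{so}(2,D+1)$ is the space of bound states of a Kepler problem in flat space, either on $\bb R^D_*$ or on a half-space in $\bb R^{D+1}$.

\end{document}
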